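# A short proof of the classification of self-adjoint Dirac operators with Coulomb-type potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassano and Pizzichillo described all self-adjoint realizations of the radial Dirac operator with electric, scalar and anomalous magnetic potentials of Coulomb type. Their description holds for all real couplings and is given by asymptotic conditions at the origin. We give a short, self-contained proof of their three main theorems. The analysis reduces to one elementary Fourier multiplier. We use no Hardy inequality, limit point/limit circle theory, deficiency indices or special functions.

## 1. The theorem

Let $m,\nu,\mu,\lambda\in\mathbb R$, $k\in\mathbb Z\setminus\{0\}$ and $\kappa=k+\lambda$. On a partial wave subspace with spin-orbit number $k$, the Dirac operator

$$
-i\alpha\cdot\nabla+m\beta+\frac1{|x|}\Big(\nu+\mu\beta-i\lambda\,\alpha\cdot\frac{x}{|x|}\,\beta\Big)
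$$

acts as

$$
\tau=\begin{pmatrix} m+\frac{\nu+\mu}{r}&-\partial_r+\frac{\kappa}{r}\\[2pt] \partial_r+\frac{\kappa}{r}&-m+\frac{\nu-\mu}{r}\end{pmatrix}
=J\Big(\partial_r-\frac Mr\Big)+\begin{pmatrix}m&0\\0&-m\end{pmatrix},
$$

where

$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
M=\begin{pmatrix}-\kappa&\mu-\nu\\ \nu+\mu&\kappa\end{pmatrix}.
$$

The matrix $M$ is real and traceless, and

$$
M^2=\delta I,\qquad \delta:=\kappa^2+\mu^2-\nu^2 .
$$

Put $\gamma=\sqrt{|\delta|}$. For a square matrix $B$, write $r^B=e^{B\log r}$.

Throughout, $L^2$ is the space of square integrable scalar or vector functions on $(0,\infty)$. Derivatives are distributional, and $o(\cdot)$ and $O(\cdot)$ refer to $r\to0$.

Let $h$ be the symmetric operator $\tau$ on $C_c^\infty(0,\infty)^2$. By the definition of the adjoint, $h^*$ is $\tau$ on

$$
\mathcal D:=\{f\in L^2:\tau f\in L^2\}=\{f\in L^2: f'-Mf/r\in L^2\}.
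$$

The domain $\mathcal D(h^0)$ of the free operator is this space for $\nu=\mu=\lambda=0$.

One more matrix is needed to state the result in its original coordinates. For $\delta\ne0$, let $s=\gamma$ if $\delta>0$ and $s=i\gamma$ if $\delta<0$. Put $p=\kappa-s$ and

$$
D=\frac1{2sp}\begin{pmatrix}p&\nu-\mu\\-(\nu+\mu)&-p\end{pmatrix}\ \text{ if }p\ne0,
\qquad
D=-\frac1{4s^2}\begin{pmatrix}\mu-\nu&2s\\2s&-(\nu+\mu)\end{pmatrix}\ \text{ if }p=0 .
$$

Call a complex line in $\mathbb C^2$ *real* if it is spanned by a nonzero vector of $\mathbb R^2$. Each real line occurs exactly once among

$$
V_\theta=\{(A^+,A^-)\in\mathbb C^2: A^+\sin\theta+A^-\cos\theta=0\},\qquad\theta\in[0,\pi).
$$

**Theorem.**

**(a)** *If $\delta\ge\frac14$, then $h$ is essentially self-adjoint and $\mathcal D(h^0)\subset\mathcal D(\overline h)$. Equality holds if $\delta>\frac14$.*

**(b)** *If $\delta<\frac14$, the self-adjoint extensions of $h$ correspond bijectively to the real lines $V\subset\mathbb C^2$. The extension corresponding to $V$ is the restriction of $h^*$ to those $f\in\mathcal D$ for which*

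$$
f(r)=r^Ma+o(r^{1/2})\quad\text{for some }a\in V .
$$

**(c)** *The extensions in (b) can be labelled bijectively as $t(\theta)$, $\theta\in[0,\pi)$, so that the boundary condition of $t(\theta)$ is the following.*

- *For $0<\delta<\frac14$:*
$$
f(r)=D\begin{pmatrix}A^+r^{\gamma}\\A^-r^{-\gamma}\end{pmatrix}+o(r^{1/2})\quad\text{for some }(A^+,A^-)\in V_\theta .
$$
- *For $\delta=0$:*
$$
f(r)=(I+M\log r)\begin{pmatrix}A^+\\A^-\end{pmatrix}+o(r^{1/2})\quad\text{for some }(A^+,A^-)\in V_\theta .
$$
- *For $\delta<0$, with $\rho=\sqrt{(\nu+\mu)/(\nu-\mu)}$:*
$$
f(r)=D\begin{pmatrix}Ae^{i\theta}r^{i\gamma}\\A\rho\, e^{-i\theta}r^{-i\gamma}\end{pmatrix}+o(r^{1/2})\quad\text{for some }A\in\mathbb C .
$$

Parts (a) and (c) are Theorems 1.1, 1.2 and 1.3 of Cassano and Pizzichillo [4], with the same matrices and the same parameter $\theta$. Part (b) is a uniform way of stating (c).

## 2. Earlier proofs, and what is new

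Arai [1] identified the threshold $\delta=\frac14$ for this class of potentials. For the electric potential alone, see also [6, 7, 8]. Three existing approaches are closest to the present one.

**Trace and Hardy inequalities.** The proof in [4] establishes three trace estimates and three weighted Hardy inequalities, one of them logarithmic (Propositions 2.2 and 2.4). It then analyses $\mathcal D$ separately for $\delta>\frac14$, $\delta=\frac14$, $0<\delta<\frac14$, $\delta=0$ and $\delta<0$ (Proposition 3.1). The boundary form is computed anew in each of the last three cases. The later paper [3] refines the description of the domains but quotes the classification from [4].

**Weyl theory.** For $\mu=0$, Morozov and Müller [10, Theorem 1] classify the extensions by listing the zero-energy solutions and quoting Weidmann's limit point/limit circle theory for Dirac systems [11]. This deduction is short, but the classification itself is contained in the quoted theory. It also gives less: the boundary conditions are vanishing Wronskians, and the $o(r^{1/2})$ expansions and the equality of domains in (a) require further arguments.

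**Homogeneous operators.** Dereziński and Ruba [5] determine the minimal and maximal domains and the closed realizations of the massless operator, even for complex couplings. For real couplings, their operators are those above with $m=0$, up to a constant rotation of $\mathbb C^2$. This is part of a much larger theory that includes explicit resolvents in terms of Whittaker functions. As Bruneau, Dereziński and Georgescu [2, §3] did for scalar operators, they identify the *minimal* domain by factoring the operator through the generator of dilations.

**What is new** is the proof, which rests on three simplifications.

1. We apply a Fourier multiplier directly to the *maximal* domain. One short lemma gives both the remainder $o(r^{1/2})$ and the weighted bound needed for the equality of domains. It replaces all six trace and Hardy estimates of [4].
2. For $\delta<\frac14$ we do not diagonalize $M$. The boundary value of $f$ is $\lim_{r\to0} r^{-M}f(r)$, and the boundary form follows in one line from $r^{-M}\in SL_2(\mathbb R)$. The power, logarithmic and oscillatory regimes have a single proof. They are distinguished only when $r^M$ is written out in (c).
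3. The threshold $\delta=\frac14$ needs no separate argument. For all $\delta\geq\frac14$, the Wronskian $W$ of two elements of $\mathcal D$ satisfies $W/r\in L^1$, which forces $W(0+)=0$.

The tools are classical. Taking the Fourier transform in $\log r$ is Kondrat'ev's method for conical points [9], and our multiplier is essentially the resolvent of the dilation generator used in [2, 5]. The passage from a boundary form to self-adjoint extensions is standard linear algebra, which we include.

Beyond calculus and basic properties of adjoints, the proof uses only Plancherel's theorem and the Riemann–Lebesgue lemma. No result from the references is used.

## 3. The lemma

**Lemma.** *Let $B$ be a square matrix, possibly $1\times1$, with no eigenvalue of real part $\frac12$. If $f\in L^2$ and $g:=f'-Bf/r\in L^2$, then there is a constant vector $a$ such that*

$$
f=r^Ba+u,\qquad u/r\in L^2,\qquad u(r)=o(r^{1/2}).
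$$

*Proof.* The function $G(x)=e^{x/2}g(e^x)$ lies in $L^2(\mathbb R)$. The matrix $i\xi+\frac12-B$ is invertible for every real $\xi$. Its inverse is continuous in $\xi$ and behaves like $(i\xi)^{-1}$ at infinity, so its norm is at most $C/(1+|\xi|)$. Hence

$$
\widehat w(\xi)=\big(i\xi+\tfrac12-B\big)^{-1}\widehat G(\xi)
$$

defines $w\in H^1(\mathbb R)$ with $w'+(\frac12-B)w=G$. By the Cauchy–Schwarz inequality $\widehat w\in L^1(\mathbb R)$, so $w(x)\to0$ as $x\to-\infty$.

Put $u(r)=r^{1/2}w(\log r)$. Then $u(r)=o(r^{1/2})$, $\|u/r\|_{L^2}=\|w\|_{L^2(\mathbb R)}$, and

$$
u'-Bu/r=r^{-1/2}G(\log r)=g .
$$

Therefore $\big(r^{-B}(f-u)\big)'=0$, so $f-u=r^Ba$ for a constant $a$. ∎

## 4. Proof of the theorem

For $a,b\in\mathbb C^2$ put $\omega(a,b)=a_1\overline{b_2}-a_2\overline{b_1}$. This is the determinant with columns $a$ and $\overline b$, so

$$
\omega(Pa,Pb)=\det P\cdot\omega(a,b)\quad\text{for every real }2\times2\text{ matrix }P. \tag{1}
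$$

Elements of $\mathcal D$ are locally absolutely continuous on $(0,\infty)$, because their derivatives are locally in $L^2$. For $f,g\in\mathcal D$, let $W(r)=\omega(f(r),g(r))$. Then $W'=\tau f\cdot\overline g-f\cdot\overline{\tau g}$, so both $W$ and $W'$ are integrable on $(0,\infty)$. Thus $W$ has limits at both ends, and the limit at infinity is zero. Integration gives

$$
\langle f,h^*g\rangle-\langle h^*f,g\rangle=W(0+). \tag{2}
$$

### Proof of (a)

Here $\gamma\ge\frac12$. Choose a real invertible $P$ with $P^{-1}MP=\operatorname{diag}(\gamma,-\gamma)$. For $f\in\mathcal D$ write $P^{-1}f=(f_1,f_2)$, so that

$$
f_1'-\gamma f_1/r\in L^2,\qquad f_2'+\gamma f_2/r\in L^2 .
$$

The Lemma with $B=-\gamma$ gives $f_2=ar^{-\gamma}+u$. Both $f_2$ and $u$ lie in $L^2(0,1)$ and $r^{-\gamma}$ does not. So $a=0$ and $f_2/r\in L^2$.

With the same notation for $g\in\mathcal D$, (1) gives

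$$
\frac Wr=\det P\,\Big(f_1\,\frac{\overline{g_2}}r-\frac{f_2}r\,\overline{g_1}\Big)\in L^1(0,\infty).
$$

Hence $W(0+)=0$. By (2), $h^*$ is symmetric, so $\overline h=h^*$ is self-adjoint.

It remains to compare the domains. Let

$$
X=\{f\in L^2: f'\in L^2,\ f/r\in L^2\}.
$$

Clearly $X\subset\mathcal D$. If $\gamma>\frac12$, the Lemma also applies with $B=\gamma$ and gives $f_1=ar^\gamma+u$, with new $a$ and $u$. Both $f_1/r$ and $u/r$ lie in $L^2(1,\infty)$ and $r^{\gamma-1}$ does not. So again $a=0$, and $f_1/r\in L^2$. Thus $f/r\in L^2$, and then $f'\in L^2$ by the definition of $\mathcal D$.

This proves $\mathcal D=X$ whenever $\delta>\frac14$. The free operator has $\delta=k^2\ge1$, so in particular $\mathcal D(h^0)=X$. ∎

### Proof of (b)

The eigenvalues $\pm\sqrt\delta$ of $M$ now have real parts in $(-\frac12,\frac12)$. Hence $\|r^{\pm M}\|=O(r^{-\eta})$ for some $\eta<\frac12$. By the Lemma with $B=M$, every $f\in\mathcal D$ has an expansion $f=r^Ma+o(r^{1/2})$. Multiplying by $r^{-M}$ shows that in any such expansion

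$$
a=\Gamma f:=\lim_{r\to0}r^{-M}f(r).
$$

The linear map $\Gamma:\mathcal D\to\mathbb C^2$ vanishes on $\mathcal D(h)$. It is onto: if $\chi$ is smooth, equals $1$ near $0$ and vanishes for large $r$, then $\chi r^Ma\in\mathcal D$ and $\Gamma(\chi r^Ma)=a$.

Since $M$ is real and traceless, $r^{-M}$ is real with determinant $1$. So $W=\omega(r^{-M}f,r^{-M}g)$ by (1), and (2) becomes

$$
\langle f,h^*g\rangle-\langle h^*f,g\rangle=\omega(\Gamma f,\Gamma g). \tag{3}
$$

For a subspace $V\subset\mathbb C^2$, let $t_V$ be the restriction of $h^*$ to $\Gamma^{-1}(V)$. Let $V^\omega$ be the set of $b$ with $\omega(a,b)=0$ for all $a\in V$. If $h\subset t\subset h^*$, then $t^*\subset h^*$, and (3) gives

$$
t^*=t_{U^\omega},\qquad\text{where }U=\Gamma(\mathcal D(t)).
$$

Every self-adjoint extension of $h$ lies between $h$ and $h^*$, and is therefore of the form $t_V$. Since $\Gamma$ is onto, $V\mapsto t_V$ is injective and $t_V^*=t_{V^\omega}$. So $t_V$ is self-adjoint exactly when $V=V^\omega$.

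Since $\dim V^\omega=2-\dim V$, this means that $V=\mathbb Ca$ with $a\ne0$ and

$$
0=\omega(a,a)=2i\operatorname{Im}(a_1\overline{a_2}).
$$

The last equation says that $a$ is a complex multiple of a real vector. ∎

### Proof of (c)

We only have to write out $r^M$ and list the real lines.

If $\delta=0$, then $M^2=0$ and $r^M=I+M\log r$. Take $V=V_\theta$.

Let $\delta\ne0$, and let $d_+,d_-$ be the columns of $D$, which are nonzero. Direct multiplication, using $\nu^2-\mu^2=p(\kappa+s)$, gives $Md_\pm=\pm s\,d_\pm$ for both forms of $D$. Hence $D$ is invertible and

$$
r^MD=D\operatorname{diag}(r^s,r^{-s}).
$$

If $\delta>0$, then $D$ is real and so permutes the real lines. Take $V=DV_\theta$.

If $\delta<0$, then $|p|^2=\kappa^2+\gamma^2=\nu^2-\mu^2>0$. Since $M$ is real, $\overline{d_+}$ is an eigenvector for $\overline s=-s$, so $\overline{d_+}=c\,d_-$ for some $c\in\mathbb C$. Comparing first entries gives $|c|=|p|/|\nu-\mu|=\rho$.

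The real vectors are exactly the vectors $zd_++\overline z\,\overline{d_+}=zd_++c\overline z\,d_-$ with $z\in\mathbb C$. So the real lines are the lines $\mathbb C(d_++\zeta d_-)$ with $|\zeta|=\rho$. Writing $\zeta=\rho e^{-2i\theta}$ with $\theta\in[0,\pi)$ lists each of them once, as

$$
V=\mathbb C\,D\begin{pmatrix}e^{i\theta}\\ \rho\, e^{-i\theta}\end{pmatrix}.
$$

In each case, (b) becomes the stated boundary condition. ∎

## 5. Known refinements that follow at once

**The threshold** (compare [5, 6]). For $\delta=\frac14$ the inclusion in (a) is strict. Indeed, if $Mv=\frac12v$ and $v\neq0$, then $\chi r^{1/2}v\in\mathcal D\setminus X$.

**Explicit domains** (compare [3, 5]). Let $\delta<\frac14$ and $f\in\mathcal D$. The function $f_0=f-\chi r^M\Gamma f$ lies in $\mathcal D$, and near $0$ it equals the remainder $u$ of the Lemma. So $f_0/r\in L^2$, and hence $f_0\in X$. Conversely, if $f\in X$, then $W/r\in L^1$ for every $g\in\mathcal D$, so $\Gamma f=0$ by (2) and (3). Thus

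$$
\mathcal D(t_V)=\mathcal D(h^0)\dotplus\{\chi r^Ma:a\in V\}. \tag{4}
$$

**The distinguished extension** (compare [4]). Let $0<\delta<\frac14$ and $\frac12\le q<\frac12+\gamma$. Then $r^{-q}X\subset L^2$ and $r^{\gamma-q}\in L^2(0,1)$, while $r^{-\gamma-q}\notin L^2(0,1)$. By (4), $t(0)$ is the only self-adjoint extension with $r^{-q}f\in L^2$ for every $f$ in its domain. If $\delta=0$ and $M\ne0$, the only self-adjoint extension with no logarithmic term is the one with $V=\ker M$.
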